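\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\IND}{\mathbf 1}

\title[The wetting criterion for multi-level pinning]
{An elementary proof of the wetting criterion for multi-level pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric random walk with step variance $\si^2$ is kept above a wall and
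earns $\e_j\ge0$ for each visit to height $j$. Caputo, Martinelli and Toninelli
proved that it is delocalized when $\si^{-2}\sum_j(j+1)\e_j$ is small. They also
gave a companion condition for localization, and extended both results to
self-avoiding paths in $\bbZ^2$ at low temperature. We give short,
self-contained proofs of these theorems, with the same uniformity in the
parameters. For random walks, both phases are read off from the quadratic form
of the transfer matrix. For self-avoiding paths, we bound the partition function
summed over all lengths and then isolate one length by a reflection. No
induction on scales, local limit theorem or cluster expansion is needed.
\end{abstract}

\maketitle

\section{Introduction and motivations}

A random walk that is forbidden to become negative is pushed away from the
origin by entropy. A reward for staying low competes with this repulsion, and
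the outcome changes at the wetting transition; see \cite{Fisher,Giacomin}.
Suppose that the walk is symmetric, has step variance $\si^2$, and is rewarded
by $\e_j\ge0$ at each visit to height $j$. Let $Z^\Phi_L$ be the partition
function of the rewarded non-negative bridges of length $L$, and let $Z_L$ be the
return probability of the free walk at time $L$. The central result of Caputo,
Martinelli and Toninelli \cite{CMT} is that, for a suitable $b>0$,
\begin{equation}\label{eq:intro}
\sum_{j\ge0}(j+1)\e_j\le b\,\si^2
\quad\Longrightarrow\quad Z^\Phi_L\le 4Z_L\quad\text{for every }L.
\end{equation}
In particular the free energy vanishes. They complement this with a condition
for localization, which shows that $\si^2$ is the right scale, and they prove the
same two statements for a self-avoiding path $\g$ with weight $e^{-\beta|\g|}$.
There $e^{-\beta}$ plays the role of $\si^2$. For contour models at low
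temperature it is therefore essential that $b$ stay fixed as $\si^2\to0$.

The proof of \eqref{eq:intro} in \cite{CMT} first reduces the problem to a single
rewarded level $j$. Lengths up to $(j+1)^2/\si^2$ are handled by expanding over
the contacts with that level. Larger lengths are reached by an induction on
scales, which rests on local limit and Berry--Esseen estimates. For self-avoiding
paths the induction also needs regularity estimates in the presence of the wall,
and the cluster expansion results of \cite{DKS}.

Our aim is to obtain the same theorems directly. For random walks, let $T$ be the
symmetric transfer matrix. The inequality $f(j)^2\le(j+1)\|\nabla f\|^2$, valid
when $f(-1)=0$, shows that the rewards use up at most half of the Dirichlet form
of the walk. The remaining half gives $T^L(x,x)\le C/(\si\sqrt L)$, by the
inequality $f(x)^2\le\|f\|\|\nabla f\|$. Chebyshev's inequality bounds $Z_L$ from
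below by a matching quantity. Hence $Z_L^\Phi/Z_L$ is bounded by some constant,
and Jensen's inequality brings that constant down to $2$ once $b$ is decreased.

Self-avoiding paths have no such transfer matrix, but here one can exploit some
slack in the statement. After the exponential factor is removed, it is enough to
bound the rewarded partition function from above, and the free one from below, by
multiples of
\[
(1+e^{-\beta}L)^{-1}.
\]
Neither bound requires Gaussian estimates. The lower one follows from counting
paths. For the upper one we first sum over $L$, which leaves only a Green function
to estimate. We then recover a single $L$, and gain a factor $1/L$, by reflecting
the path in the vertical lines that it crosses only once.

The individual tools are classical. The analogy with Bargmann's bound
\cite{Bargmann} is pointed out in \cite{CMT}, together with the warning that
absence of bound states does not by itself control the ratio of partition
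functions. We bridge this gap with a version of Nash's argument \cite{Nash}. For
Jacobi matrices, Bargmann's bound can be found in \cite{HS}, and tent-shaped trial
functions like ours in \cite{DHKS}. A spectral analysis of wetting for the $\pm1$
walk in inverse-square potentials is given in \cite{CDH}. Our lower bounds keep the
strategy of \cite{CMT}, namely a trial function and a restriction to directed
paths, and an interpolation in the strength of the reward also appears there. For
self-avoiding paths we use the geometric series of Khas'minskii \cite{Khas} and
the irreducible bridges of Kesten \cite{Kesten}; see also \cite{CC}. Pairing paths
with a common endpoint by Schwarz' inequality is a familiar device in that subject
\cite[Section 3.2]{MS}. An effective random walk was first applied to this kind of
wall problem, to our knowledge, by Ioffe, Shlosman and Toninelli \cite{IST}. They
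treat self-interacting contours with exponentially decaying potentials, using
Ornstein--Zernike and fluctuation theory. We do not consider self-interactions.

\section{Models and results}

\subsection{Random walks above a wall}
Fix $c_0\in(0,1]$. For $\si^2\in(0,\frac12]$, let $\cP(\si^2)$ be the set of
symmetric probabilities $p$ on $\bbZ$ with variance $\si^2$ and
\[
p(1)\ge\tfrac12c_0\si^2 .
\]
This class contains the one in \cite{CMT}, where a bound on the third moment is
also imposed. Note that $p(0)\ge1-\si^2\ge\frac12$ and
$p(1)\le\si^2/2\le\frac14$.

Given a non-negative sequence $\{\e_j\}_{j\ge0}$ and a trajectory
$\g=(\g_0,\dots,\g_L)$, put
\[
w(\g)=\prod_{i=1}^Lp(\g_i-\g_{i-1}),\qquad \Phi(\g)=\sum_{i=1}^{L-1}\e_{\g_i},
\]
with the convention $\e_j=0$ for $j<0$. For $x\in\bbZ_+=\{0,1,\dots\}$, define
\[
Z_L=\sum_{\g_0=\g_L=x}w(\g),\qquad
Z_L^\Phi(x)=\sum_{\g_0=\g_L=x,\ \g\ge0}w(\g)e^{\Phi(\g)}.
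\]
The first sum does not depend on $x$. We write $\bbE^{+,x}_L$ for the expectation
over non-negative trajectories with $\g_0=\g_L=x$, with probabilities proportional
to $w(\g)$.

\begin{maintheorem}\label{th:rw}
There is $b=b(c_0)>0$ such that the following holds for all
$\si^2\in(0,\frac12]$, $p\in\cP(\si^2)$ and $x\in\bbZ_+$.
\begin{enumerate}[i)]
\item If, for some integer $d\ge0$,
\begin{equation}\label{eq:loc}
\frac1{d+1}\sum_{j=0}^d(j+1)^2\e_j\ge4\si^2,
\end{equation}
then $\bbE^{+,x}_L[e^\Phi]\ge\exp\big(\frac12\si^2L(d+1)^{-2}\big)$ for all
sufficiently large $L$.
\item If $\sum_{j\ge0}(j+1)\e_j\le b\si^2$, then $Z_L^\Phi(x)\le2Z_L$ for all
$L\ge1$.
\end{enumerate}
\end{maintheorem}

The case $x=0$ contains Theorem 2 of \cite{CMT}, where the sum in \eqref{eq:loc}
stops at $d/2$ and the constant in ii) is $4$. Theorem 1 of \cite{CMT} is, after a
vertical translation, the case of a single rewarded level $j$ with $x=d=j$.

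\begin{remark}
As in \cite{CMT}, the number $c_0$ is fixed once and for all, and $b$ must depend
on it. Indeed, let $c_0=1/n$ with $n\ge2$, and let the non-zero steps have
probabilities $p(\pm1)=c_0\si^2/2$ and $p(\pm n)=(1-c_0)\si^2/(2n^2)$. This walk
belongs to the class of \cite{CMT}. For $\e_0=4c_0\si^2$ one has $p(0)e^{\e_0}>1$,
so the constant trajectory alone produces localization.
\end{remark}

\subsection{Self-avoiding paths above a wall}
A \emph{path} is a finite non-empty sequence of distinct vertices of $\bbZ^2$ in
which consecutive vertices are neighbors. Its number of edges is $|\g|$. The
\emph{height} of a vertex is its second coordinate, and $\g\ge0$ means that all
heights along $\g$ are non-negative. For $L\ge1$, let $\Omega_L$ be the set of paths
from $(0,0)$ to $(L,0)$. Up to a horizontal translation, this is the set
$\Omega_{0,L+1}$ of \cite{CMT}. We consider the two rewards
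\[
\Phi(\g)=\sum_{(i,j)\in\g:\ 0<i<L}\e_j,\qquad
\Psi(\g)=\sum_{(i,j)\in\g}\e_j .
\]
The first is the one in \cite{CMT}. The second is at least as large, and makes sense
for any path. Set
\[
\cZ_L=\sum_{\g\in\Omega_L}e^{-\beta|\g|},\qquad
\cZ^\Phi_L=\sum_{\g\in\Omega_L,\ \g\ge0}e^{-\beta|\g|+\Phi(\g)},
\]
and define $\cZ_L^\Psi$ likewise. Let $\bbE_L^+$ be the expectation over
non-negative paths in $\Omega_L$, with probabilities proportional to
$e^{-\beta|\g|}$.

\begin{maintheorem}[Delocalized phase]\label{th:deloc}
There is a universal $b>0$ such that, if $\beta\ge5$ and
$\sum_{j\ge0}(j+1)\e_j\le be^{-\beta}$, then
$\cZ_L^\Phi\le\cZ_L^\Psi\le2\cZ_L$ for all $L\ge1$.
\end{maintheorem}

\begin{maintheorem}[Localized phase]\label{th:loc}
Suppose that, for some integer $d\ge0$,
\[
\frac1{d+1}\sum_{j=0}^d(j+1)^2\e_j\ge12e^{-\beta},\qquad
e^{-\beta}\le\frac1{10(d+1)^2}.
\]
Then $\bbE_L^+[e^\Phi]\ge\exp\big(\frac12e^{-\beta}L(d+1)^{-2}\big)$ for all
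sufficiently large $L$.
\end{maintheorem}

These contain Theorems 3 and 4 of \cite{CMT}.

\section{Random walks}\label{sec:rw}

We regard $f\in\ell^2(\bbZ_+)$ as a real function on $\bbZ$ that vanishes on the
negative integers, and put $\nabla f(i)=f(i)-f(i-1)$. Norms and scalar products are
those of $\ell^2$. For $j\ge0$,
\begin{equation}\label{eq:point}
f(j)^2\le(j+1)\|\nabla f\|^2,\qquad f(j)^2\le\|f\|\,\|\nabla f\|.
\end{equation}
Both are instances of Schwarz' inequality. The first comes from
$f(j)=\sum_{i=0}^j\nabla f(i)$, and the second from
$2f(j)^2\le\sum_i|f(i)^2-f(i-1)^2|\le2\|f\|\|\nabla f\|$.

Let $q\ge0$ be a symmetric function on $\bbZ$ with total mass at most $1$, and let
$Q(x,y)=q(x-y)$ for $x,y\in\bbZ_+$. Then $\|Q\|\le1$, and expanding the squares gives
\begin{equation}\label{eq:form}
(f,(1-Q)f)=\Big(1-\sum_kq(k)\Big)\|f\|^2+\sum_{k\ge1}q(k)\|f(\cdot+k)-f\|^2
\ge q(1)\|\nabla f\|^2 .
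\end{equation}
In the rest of this section $q=p$. Since $\|f(\cdot+k)-f\|\le k\|\nabla f\|$, the
same identity yields
\begin{equation}\label{eq:formup}
(f,(1-Q)f)\le\tfrac12\si^2\|\nabla f\|^2 .
\end{equation}
Let $D$ be the diagonal matrix with entries $e^{\e_j/2}$, and let $T=DQD$.
Multiplying out,
\begin{equation}\label{eq:transfer}
Z_L^\Phi(x)=e^{-\e_x}\,T^L(x,x).
\end{equation}

\subsection{Proof of the lower bound}
We show that \eqref{eq:loc} implies
\begin{equation}\label{eq:rate}
\liminf_{L\to\infty}\frac1L\log Z_L^\Phi(x)\ge\log\Big(1+\frac{\si^2}{(d+1)^2}\Big).
\end{equation}
This proves Theorem \ref{th:rw} i), because $\bbE_L^{+,x}[e^\Phi]\ge Z_L^\Phi(x)$ and
$\log(1+y)>y/2$ for $0<y\le\frac12$.

Take $f(j)=\max(d+1-|j-d|,0)$. Then $f(j)=j+1$ for $0\le j\le d$, while
$\|\nabla f\|^2=2(d+1)$ and $\|f\|^2\le(d+1)^3$. Every entry of $T$ is at least the
corresponding entry of $Q$, and $T(j,j)=p(0)e^{\e_j}\ge Q(j,j)+\e_j/2$. By
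\eqref{eq:formup} and \eqref{eq:loc},
\begin{equation}\label{eq:trial}
(f,Tf)-\|f\|^2\ge\frac12\sum_j\e_jf(j)^2-\frac{\si^2}2\|\nabla f\|^2\ge\si^2(d+1).
\end{equation}
Let $T_I$ be the restriction of $T$ to a finite interval $I\subset\bbZ_+$ containing
$x$ and the support of $f$. By \eqref{eq:trial}, its largest eigenvalue $\lambda$ is
at least $1+\si^2(d+1)^{-2}$. Since $p(0),p(1)>0$, the Perron--Frobenius theorem
shows that $\lambda^{-L}T_I^L(x,x)$ has a positive limit. As
$T^L(x,x)\ge T_I^L(x,x)$, we obtain \eqref{eq:rate}. \qed

\subsection{Proof of the upper bound}
We first obtain Theorem \ref{th:rw} ii) with a larger constant.

\begin{proposition}\label{prop:rw}
If $\sum_j(j+1)\e_j\le\frac12p(1)$, then $Z_L^\Phi(x)\le20\,c_0^{-1/2}Z_L$ for all
$x\ge0$ and $L\ge1$.
\end{proposition}

\begin{proof}
The hypothesis gives $\e_j\le\frac18$, so $1\le D^2\le2$. The characteristic function
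of $p$ is at least $2p(0)-1\ge0$. Hence $Q$, and with it $T$, is non-negative
definite. For $u\in\ell^2(\bbZ_+)$ and $g=Du$, \eqref{eq:form} and the first
inequality in \eqref{eq:point} give
\begin{equation}\label{eq:half}
(u,(1-T)u)=(g,(1-Q)g)-\sum_j(1-e^{-\e_j})g(j)^2\ge\tfrac12p(1)\|\nabla g\|^2 .
\end{equation}
Thus the spectrum of $T$ lies in $[0,1]$.

Now take $u=T^L\delta_x$ and $z=u(x)=T^L(x,x)\le1$. For $\lambda\in[0,1]$ one has
$\lambda^{2L}\le\lambda^L$ and $\lambda^{2L}(1-\lambda)\le\lambda^L/L$. By the
spectral theorem,
\[
\|u\|^2\le z,\qquad (u,(1-T)u)\le z/L .
\]
The second inequality in \eqref{eq:point}, together with \eqref{eq:half}, then yields
\[
z^4\le g(x)^4\le\|g\|^2\|\nabla g\|^2\le2z\cdot\frac{2z}{p(1)L}.
\]
So $z^2\le8/(c_0\si^2L)$. With $R=\max(1,\si\sqrt L)$, \eqref{eq:transfer} gives
\[
Z_L^\Phi(x)\le z\le3c_0^{-1/2}/R .
\]

Finally, let $S_L$ be the position at time $L$ of the free walk started at $0$. Its
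characteristic function is non-negative, so Fourier inversion gives
$\bbP(S_L=y)\le Z_L$ for every $y$. By Chebyshev's inequality,
\[
\tfrac34\le\bbP(|S_L|\le2R)\le5R\,Z_L .
\]
The last two displays prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rw} ii)]
Let $K=20c_0^{-1/2}$, $\theta=\log2/\log K$ and $b=\theta c_0/4$. If
$\sum_j(j+1)\e_j\le b\si^2$, then Proposition \ref{prop:rw} applies to the sequence
$\{\e_j/\theta\}$. Write $\bbE$ for the expectation over bridges from $x$ to $x$
without the wall. Since $0<\theta<1$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac{Z_L^\Phi(x)}{Z_L}
=\bbE\Big[\big(e^{\Phi/\theta}\IND_{\g\ge0}\big)^\theta\Big]
\le\Big(\bbE\big[e^{\Phi/\theta}\IND_{\g\ge0}\big]\Big)^\theta\le K^\theta=2 .
\end{equation}
This completes the proof of Theorem \ref{th:rw}.
\end{proof}

\begin{remark}
The same proof locates the transition, up to constants, for \emph{every} sequence
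$\{\e_j\}$. The relevant quantity is the one familiar from weighted Hardy
inequalities \cite{Muck},
\[
M=\sup_{d\ge0}\,(d+1)\sum_{j\ge d}\e_j .
\]
Put $F(j)=\sum_{i\le j}|\nabla g(i)|$. Since $F$ is non-decreasing, summation by parts
and Hardy's inequality \cite[Theorem 326]{HLP} give
\[
\sum_j\e_jg(j)^2\le\sum_j\e_jF(j)^2\le M\sum_j\frac{F(j)^2}{(j+1)^2}
\le4M\|\nabla g\|^2 .
\]
Using this in \eqref{eq:half} shows that Theorem \ref{th:rw} ii) holds whenever
$4M\le b\si^2$. Conversely, if $M>\si^2$, choose $d$ with
$(d+1)\sum_{j\ge d}\e_j>\si^2$. Let $f(j)=\min(j+1,d+1)$ on $[0,n]$, and let $f$
decrease linearly to zero on $[n,2n]$. For large $n$ the middle term of
\eqref{eq:trial} is positive, so $Z_L^\Phi(x)$ grows exponentially.
\end{remark}

\section{Self-avoiding paths}

Throughout this section $s=e^{-\beta}$, and \emph{column} $m$ is the set
$\{m\}\times\bbZ$. Let $(t(\g),h(\g))$ be the vector from the first to the last vertex
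of a path $\g$. The \emph{excess} of $\g$ is
\[
k(\g)=|\g|-t(\g)\ge|h(\g)| .
\]
Both bounds use the following count.

\begin{lemma}\label{lem:count}
Let $t\ge0$, and let $y,r>0$ satisfy $y(1+r)^2<r$. Summing over paths from the origin,
\[
\sum_{\g:\,t(\g)=t}y^{k(\g)}\le\frac{(1+r)^{2t}}{1-y(1+r)^2/r}.
\]
In particular, the sum is at most $2e^{8yt}$ if $y\le\frac1{10}$.
\end{lemma}

\begin{proof}
A step adds $0$ to the excess if it goes right, $1$ if it is vertical, and $2$ if it
goes left. So the sum of $r^{k(\g)}$ over all nearest neighbor walks of length $\ell$
from the origin, self-avoiding or not, equals $(1+r)^{2\ell}$. The number of paths with
$t(\g)=t$ and $k(\g)=k$ is therefore at most $r^{-k}(1+r)^{2(t+k)}$. Multiply by $y^k$
and sum over $k$. For the last claim take $r=4y$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{th:loc}]
Here $s\le\frac1{10}$. Let $\kappa=(1+s)/(1-s)$ and $p(j)=s^{|j|}/\kappa$. This
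probability has variance $\si^2=2s/(1-s)^2\in[2s,3s]$, so \eqref{eq:loc} holds.

To a non-negative trajectory with $\g_0=\g_L=0$, associate the path that goes
vertically from $(i-1,\g_{i-1})$ to $(i-1,\g_i)$ and then steps to $(i,\g_i)$, for
$i=1,\dots,L$. This map is injective and does not decrease $\Phi$. The image of $\g$
has weight $(s\kappa)^Lw(\g)$. Hence
\[
\cZ_L^\Phi\ge(s\kappa)^LZ_L^\Phi(0).
\]
Next take $y=s$ and $r=s+3s^2$ in Lemma \ref{lem:count}. This is allowed because
$(1+r)^2\le1+2s+8s^2<1+3s$. Since $\kappa\ge1+2s$, we get
\[
\cZ_L\le C(s)\,s^L(1+2s+8s^2)^L\le C(s)\,(s\kappa)^Le^{8s^2L},
\]
with $C(s)$ independent of $L$. Now $\bbE_L^+[e^\Phi]\ge\cZ_L^\Phi/\cZ_L$, so
\eqref{eq:rate} gives
\[
\liminf_{L\to\infty}\frac1L\log\bbE_L^+[e^\Phi]
\ge\log\Big(1+\frac{2s}{(d+1)^2}\Big)-8s^2\ge\frac{s}{(d+1)^2}.
\]
The last step uses $\log(1+y)\ge\frac9{10}y$ on $[0,\frac15]$ and
$s\le\frac1{10}(d+1)^{-2}$.
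\end{proof}

\subsection{Upper bound}
Let $\beta\ge5$, so that $s\le\frac1{100}$. Until the final proof we assume that
\begin{equation}\label{eq:small}
\sum_{j\ge0}(j+1)\e_j\le s/40 .
\end{equation}

We begin by normalizing the weights. For $t\ge0$, let $\cH_t$ be the set of paths from
the origin that end in column $t$ and never go to its right, and let
$H_t=\sum_{\g\in\cH_t}s^{k(\g)}$. The straight path and Lemma \ref{lem:count} give
$1\le H_t\le2e^{8st}$. Splitting a path at its first visit to column $t$ gives
$H_{t+t'}\le H_tH_{t'}$. By Fekete's lemma $\mu=\lim_tH_t^{1/t}$ exists, and
\begin{equation}\label{eq:mu}
1\le\mu\le2,\qquad H_t\ge\mu^t\quad\text{for all }t\ge0 .
\end{equation}
For any path, define
\[
W(\g)=s^{k(\g)}\mu^{-t(\g)}=s^{|\g|}(s\mu)^{-t(\g)} .
\]
This weight is translation invariant and multiplicative under concatenation. A step to
the right has weight $\mu^{-1}$. The normalized partition functions are
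\[
z_L=\sum_{\g\in\Omega_L}W(\g),\qquad
z_L^\Psi=\sum_{\g\in\Omega_L,\ \g\ge0}W(\g)e^{\Psi(\g)},
\]
and $z_L^\Psi/z_L=\cZ_L^\Psi/\cZ_L$.

If $t(\g)=t\ge0$, then $W(\g)\le s^{k(\g)}$, and $\Psi(\g)\le s(t+k(\g)+1)$ by
\eqref{eq:small}. Lemma \ref{lem:count} with $y=3s\ge se^{1+s}$ thus gives, for paths
from the origin,
\begin{equation}\label{eq:peierls}
\sum_{\g:\,t(\g)=t}W(\g)\,e^{\Psi(\g)+k(\g)}\le3e^{25st}.
\end{equation}

\begin{lemma}\label{lem:free}
There is a universal $c>0$ such that $z_L\ge c/(1+sL)$ for all $L\ge1$.
\end{lemma}

\begin{proof}
Write $L=2m+1$ or $L=2m+2$. Let $B(x)$ be the total weight $W$ of the paths in $\cH_m$
that end at height $x$. Then $\sum_xB(x)\ge1$ by \eqref{eq:mu}. Let $R=25sm+2$. Since
$|h(\g)|\le k(\g)$, \eqref{eq:peierls} gives $\sum_{|x|>R}B(x)\le3e^{-2}<\frac12$.

Take two paths in $\cH_m$ with the same endpoint. Reflect the second by
$(i,j)\mapsto(L-i,j)$, reverse it, and join it to the first by one or two steps to the
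right. This produces an element of $\Omega_L$, and different pairs produce different
elements. By Schwarz' inequality,
\[
z_L\ge\mu^{-2}\sum_{|x|\le R}B(x)^2\ge\frac1{16(2R+1)} .\qedhere
\]
\end{proof}

For the matching upper bound we need one more notion. A \emph{cut} of a path is a
horizontal edge of it such that no other edge of the path joins the same two columns.
Let $n(\g)$ be the number of cuts. Two adjacent columns are joined by an odd number of
edges of $\g$ exactly when the line between them separates the endpoints of $\g$. It
follows that
\begin{equation}\label{eq:cuts}
|\g|\ge3t(\g)-2n(\g).
\end{equation}
For $x,y\ge0$, let $G(x,y)$ be the total weight $W$ of the non-negative paths that
start at $(0,x)$ and end at height $y$, in any column.

\begin{lemma}\label{lem:green}
For all $x,y\ge0$ one has $G(x,y)\le10(y+1)/s$.
\end{lemma}

\begin{proof}
Call \emph{block} a path $\om$ from the origin that has no cut and stays in the columns
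$0,\dots,t(\om)$. Define
\[
q(j)=\mu^{-1}\sum_{\text{blocks }\om:\ h(\om)=j}W(\om).
\]
Then $q$ is symmetric, and a single vertical edge shows that $q(1)\ge s/2$. We claim
that $\sum_jq(j)\le1$. A finite sequence of blocks, each followed by a step to the
right, forms a path in some $\cH_t$. The added steps are exactly its cuts, so the path
determines the sequence. For $\nu>\mu$ we therefore have
\[
\sum_{n\ge0}\Big(\sum_{\text{blocks }\om}s^{k(\om)}\nu^{-t(\om)-1}\Big)^n
\le\sum_{t\ge0}H_t\nu^{-t}<\infty .
\]
The inner sum is thus less than $1$, and the claim follows as $\nu\downarrow\mu$.

Let $Q$ be the matrix on $\bbZ_+$ associated with $q$ as in Section \ref{sec:rw}. Put
$\Gamma(x,y)=\sum_{n\ge0}Q^n(x,y)$, and $\Gamma(x,y)=0$ if $x$ or $y$ is negative. For
$0<\lambda<1$ and $f=(1-\lambda Q)^{-1}\delta_y$, \eqref{eq:form} and
\eqref{eq:point} give
\[
f(y)=(f,(1-\lambda Q)f)\ge\lambda(f,(1-Q)f)\ge\frac{\lambda q(1)}{y+1}f(y)^2 .
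\]
Letting $\lambda\uparrow1$ bounds $\Gamma(y,y)$. Since $Q$ is substochastic,
decomposing at the first visit to $y$ then shows that
\begin{equation}\label{eq:Gamma}
\Gamma(x,y)\le\Gamma(y,y)\le2(y+1)/s,\qquad y\ge0 .
\end{equation}

Call a path $\om$ \emph{slow} if $|\om|\ge3t(\om)$. Since $s\le s\mu\le1$, a slow path
has $W(\om)\le s^{2|\om|/3}$. Summing over slow paths from the origin,
\begin{equation}\label{eq:slow}
\sum_{\om\text{ slow}}(1+|\om|)W(\om)\le\sum_{\ell\ge0}(1+\ell)(4s^{2/3})^\ell\le2 .
\end{equation}
If $\g$ is not slow, then $t(\g)>0$, and $n=n(\g)\ge1$ by \eqref{eq:cuts}. Deleting the
cuts leaves pieces $\om_0,\dots,\om_n$, which occupy disjoint intervals of columns,
ordered from left to right. No piece has a cut, since that would be a cut of $\g$. Thus
$\om_0$ and $\om_n$ are slow, and $\om_1,\dots,\om_{n-1}$ are translates of blocks.
Group each block with the cut that follows it, and bound the weight of the first cut by
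$1$. Of the condition $\g\ge0$, retain only that the cuts have non-negative heights.
This gives
\[
G(x,y)\le\sum_{\om\text{ slow}}W(\om)
+\sum_{\om,\om'\text{ slow}}W(\om)\,\Gamma\big(x+h(\om),y-h(\om')\big)\,W(\om').
\]
By \eqref{eq:Gamma}, the factor $\Gamma$ is at most $2(y+1)(1+|\om'|)/s$. By
\eqref{eq:slow}, $G(x,y)\le2+8(y+1)/s$.
\end{proof}

\begin{lemma}\label{lem:pinned}
There is a universal $C$ such that $z_L^\Psi\le C/(1+sL)$ for all $L\ge1$.
\end{lemma}

\begin{proof}
We first sum over $L$. Let $v_j=e^{\e_j}-1\le2\e_j$, and expand
$e^{\Psi(\g)}=\prod_{(i,j)\in\g}(1+v_j)$ as a sum over sets of marked vertices. Split
$\g$ at the marked vertices, in the order in which it visits them, and drop the
condition that the pieces avoid each other. Lemma \ref{lem:green} and \eqref{eq:small}
yield
\begin{equation}\label{eq:sum}
\begin{split}
\sum_{L\ge1}z_L^\Psi
&\le\sum_{n\ge0}\ \sum_{x_1,\dots,x_n\ge0}
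G(0,x_1)v_{x_1}G(x_1,x_2)\cdots v_{x_n}G(x_n,0)\\
&\le\frac{10}s\sum_{n\ge0}\Big(\frac{10}s\sum_{j\ge0}(j+1)v_j\Big)^n\le\frac{20}s,
\end{split}
\end{equation}
where the term $n=0$ in the first line is $G(0,0)$.

Next, let $A_m(x)$ be the sum of $We^\Psi$ over the non-negative paths in $\cH_m$ that
end at height $x$. Fix $0\le m<L$. A path in $\Omega_L$ with a cut between columns $m$
and $m+1$ consists of a path in $\cH_m$, that cut, and the reversed mirror image of a
path in $\cH_{L-1-m}$ with the same final height. Every such pair occurs exactly once.
So these paths contribute $\mu^{-1}(A_m,A_{L-1-m})$ to $z_L^\Psi$. The case $L=2m+1$
shows that $\mu^{-1}\|A_m\|^2\le z_{2m+1}^\Psi$. Summing over $m$, and using
$2(A,A')\le\|A\|^2+\|A'\|^2$ and \eqref{eq:sum}, we find
\[
\sum_{\g\in\Omega_L,\ \g\ge0}n(\g)W(\g)e^{\Psi(\g)}
=\frac1\mu\sum_{m=0}^{L-1}(A_m,A_{L-1-m})
\le\sum_{m=0}^{L-1}z^\Psi_{2m+1}\le\frac{20}s .
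\]
Hence the paths with $n(\g)\ge L/2$ contribute at most $40/(sL)$ to $z_L^\Psi$. The
other paths have $k(\g)>L$ by \eqref{eq:cuts}. By \eqref{eq:peierls} they contribute at
most $3e^{25sL-L}\le3e^{-L/2}\le1/(sL)$. Therefore $z_L^\Psi\le41/(sL)$, which proves
the lemma for $sL\ge1$. For $sL\le1$ it follows directly from \eqref{eq:peierls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deloc}]
By Lemmas \ref{lem:free} and \ref{lem:pinned}, there is a universal $K>2$ such that
\eqref{eq:small} implies $\cZ_L^\Psi\le K\cZ_L$ for all $L$. Let
$\theta=\log2/\log K$ and $b=\theta/40$. Under the hypothesis of the theorem, the
sequence $\{\e_j/\theta\}$ satisfies \eqref{eq:small}. Apply Jensen's inequality as in
\eqref{eq:jensen}, now for the probability $e^{-\beta|\g|}/\cZ_L$ on $\Omega_L$. This
gives $\cZ_L^\Psi/\cZ_L\le K^\theta=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bargmann} V. Bargmann, \emph{On the number of bound states in a central field
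of force}, Proc. Natl. Acad. Sci. USA \textbf{38} (1952), 961--966.

\bibitem{CMT} P. Caputo, F. Martinelli and F. L. Toninelli, \emph{Multi-level pinning
problems for random walks and self-avoiding lattice paths}, arXiv:1410.2694 (2014).

\bibitem{CC} J. T. Chayes and L. Chayes, \emph{Ornstein--Zernike behavior for
self-avoiding walks at all noncritical temperatures}, Comm. Math. Phys. \textbf{105}
(1986), 221--238.

\bibitem{CDH} P. Collet, F. Dunlop and T. Huillet, \emph{Wetting transitions for a
random line in long-range potential}, arXiv:1411.5130 (2014).

\bibitem{DHKS} D. Damanik, D. Hundertmark, R. Killip and B. Simon, \emph{Variational
estimates for discrete Schr\"odinger operators with potentials of indefinite sign},
Comm. Math. Phys. \textbf{238} (2003), 545--562.

\bibitem{DKS} R. Dobrushin, R. Koteck\'y and S. Shlosman, \emph{Wulff construction. A
global shape from local interaction}, Transl. Math. Monogr. 104, Amer. Math. Soc., 1992.

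\bibitem{Fisher} M. E. Fisher, \emph{Walks, walls, wetting, and melting}, J. Statist.
Phys. \textbf{34} (1984), 667--729.

\bibitem{Giacomin} G. Giacomin, \emph{Random polymer models}, Imperial College Press,
2007.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd
ed., Cambridge University Press, 1952.

\bibitem{HS} D. Hundertmark and B. Simon, \emph{Lieb--Thirring inequalities for Jacobi
matrices}, J. Approx. Theory \textbf{118} (2002), 106--130.

\bibitem{IST} D. Ioffe, S. Shlosman and F. L. Toninelli, \emph{Interaction versus
entropic repulsion for low temperature Ising polymers}, J. Stat. Phys. \textbf{158}
(2015), 1007--1050; arXiv:1407.3592.

\bibitem{Kesten} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys.
\textbf{4} (1963), 960--969.

\bibitem{Khas} R. Z. Khas'minskii, \emph{On positive solutions of the equation
$\mathfrak Au+Vu=0$}, Theory Probab. Appl. \textbf{4} (1959), 309--318.

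\bibitem{MS} N. Madras and G. Slade, \emph{The self-avoiding walk}, Birkh\"auser, 1993.

\bibitem{Muck} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math.
\textbf{44} (1972), 31--38.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic
equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\end{thebibliography}
\end{document}
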